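\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\SDP}{\mathrm{SDP}}
\newcommand{\EIG}{\mathrm{EIG}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The SDP value for random two-eigenvalue CSPs:\\ a short proof by doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mohanty, O'Donnell, and Paredes determined the SDP value of random regular two-eigenvalue CSPs and showed that it agrees with the eigenvalue bound. We give a short, self-contained proof. The hard step is an analogue of Friedman's Theorem, which they prove by encoding and counting closed walks. We replace that count by one recursion. Decoupling the middle step of a walk and applying the matrix Khintchine inequality bounds the $(2\ell+1)$st power of the walk operator in terms of its $\ell$th power. The proof also finds the correct value in a low-degree regime where the original formula fails.
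\end{abstract}

\section{Introduction}\label{sec:intro}

Sparse random constraint satisfaction problems (CSPs) are a standard test of how good a bound an efficient algorithm can certify. For CSPs with a quadratic objective, the two basic certificates are the largest eigenvalue and the semidefinite programming (SDP) relaxation. To find their typical values one needs an SDP solution, which can be built locally, and a sharp eigenvalue bound, which is a global statement and much harder to prove. This paper gives an easy route to the eigenvalue bound when the constraints carry random negations.

\paragraph{Prior work.}
Montanari and Sen~\cite{MS16} found the SDP value of random regular graphs, using Friedman's Theorem~\cite{Fri08} for the upper bound. Deshpande et~al.~\cite{DMOSS19} treated random regular NAE-3SAT by adapting Bordenave's proof~\cite{Bor20} of that theorem. Mohanty, O'Donnell, and Paredes~\cite{MOP19a} extended both results to every constraint given by an edge-signed graph with two eigenvalues, including $\mathrm{Sort}_4$ and Forrelation. Theirs is the theorem we reprove. Still more general models were handled in~\cite{OW20,MOSW21}, on the basis of the Bordenave--Collins theorem~\cite{BC19}.

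\subsection{Our results}

Consider a random instance on $N$ variables, each lying in $c\ge2$ constraints. Each constraint is a randomly negated $\pm1$-weighted graph on $r$ variables with eigenvalues $\lambda_1>0>\lambda_2$; Section~\ref{sec:model} gives the details. Let $A$ be the signed adjacency matrix of the instance, and put
\[
 s=\lambda_1+\lambda_2,\qquad d=-\lambda_1\lambda_2,\qquad q=(c-1)d,
\]
\[
 \Lambda_+=\begin{cases}s+2\sqrt q&\text{if }(c-1)\lambda_1\ge|\lambda_2|,\\ c\lambda_1&\text{otherwise,}\end{cases}
 \qquad
 \Lambda_-=\begin{cases}s-2\sqrt q&\text{if }(c-1)|\lambda_2|\ge\lambda_1,\\ c\lambda_2&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:main}
For every $\eps>0$, the following holds with probability $1-o(1)$ as $N\to\infty$. With $M$ ranging over positive semidefinite matrices with unit diagonal,
\[
 \Lambda_+-\eps\le\tfrac1N\max_M\la A,M\ra\le\lambda_{\max}(A)\le\Lambda_++\eps,
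\]
\[
 \Lambda_--\eps\le\lambda_{\min}(A)\le\tfrac1N\min_M\la A,M\ra\le\Lambda_-+\eps.
\]
In particular, if $(c-1)\lambda_1\ge|\lambda_2|$, then the SDP value and the eigenvalue bound both lie in the range
\begin{equation}\label{eq:value}
 \frac{\lambda_1+\lambda_2+2\sqrt{(c-1)(-\lambda_1\lambda_2)}}{c(-\lambda_1\lambda_2)}\pm\eps .
\end{equation}
\end{theorem}

The condition for~\eqref{eq:value} holds whenever $c\ge r$, and whenever $\lambda_1=-\lambda_2$. The latter case covers $\mathrm{Forrelation}_k$, where $\lambda_1=2^{k/2}$ and the value is $2\sqrt{c-1}/(c\,2^{k/2})$. It also covers $\mathrm{Sort}_4$, which is the case $k=1$; there the value crosses the satisfiability level $\frac12$ at $c=4+2\sqrt2$.

\begin{remark}\label{rem:correction}
In~\cite{MOP19a}, formula~\eqref{eq:value} is stated without the condition $(c-1)\lambda_1\ge|\lambda_2|$. Theorem~\ref{thm:main} shows that it is false when the condition fails, and gives the true value. For example, take $c=2$ and the triangle with all weights $-1$, so that $\lambda_1=1$ and $\lambda_2=-2$. Then $2I-A$ is a sum of $2N/3$ positive semidefinite matrices of rank one, so $\lambda_{\max}(A)=2>s+2\sqrt q$. The SDP value tends to $\frac12$, whereas~\eqref{eq:value} gives about $0.457$. For cliques, this extra eigenvalue is noted in~\cite{DMOSS19}.
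\end{remark}

\subsection{Sketch of our techniques}

Following~\cite{MOP19a}, we work with the operator $B$ of \emph{nomadic} walks, which change constraint at every step. There are $q^k$ such walks of length $k$ from any starting point. The main task is to show that $\|B^k\|$ is not much more than $q^{k/2}$ for some large~$k$.

Write $B^{2\ell+1}=B^\ell\cdot B\cdot B^\ell$, and suppose for a moment that the middle factor were independent of the outer two. Given $X=B^\ell$, the product $XBX$ would be a sum of independent mean-zero matrices, one for each constraint. The matrix Khintchine inequality bounds such a sum by the operator norm of one copy of $X$ times the length of a row or column of the other. Rows and columns have length about $q^{\ell/2}$, so we would get
\begin{equation}\label{eq:sketch}
 \E\|B^{2\ell+1}\|\le K\,q^{(\ell+1)/2}\,\E\|B^\ell\|,
\end{equation}
with $K$ polylogarithmic in $N$. The independence can be arranged, at the price of a factor $O(\ell)$, by reserving a random $1/(2\ell+1)$ fraction of the constraints for the middle step.

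Each use of~\eqref{eq:sketch} doubles the length, so reaching length $k$ costs only about $K^{\log_2k}$. For $k\approx\sqrt{\log N}$ this loss disappears on taking $k$th roots. The few walks that meet a short cycle are handled by row and column sums.

\subsection{Relationship to earlier proofs}

The closest earlier arguments are Section~6 of~\cite{MOP19a} and its streamlined version for single-edge constraints in~\cite{MOP19b}. Both expand a high trace moment, bound the excess of the graph traced by a walk using the irregular Moore bound, and count walks through an encoding. None of these steps is needed here. Nor do we need the determinantal Ihara--Bass formula or the spectral theory of the infinite limit graph, both used in~\cite{MOP19a}. The polynomial method of~\cite{CGTvH24} is another way to avoid walk counting, and it also applies without negations. It rests on expansions in $1/N$, Markov-type inequalities for polynomials, and compactly supported distributions. Our only analytic tool is the matrix Khintchine inequality, whose one-paragraph proof we include.

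Several ingredients are borrowed. Nomadic walks, the recurrence in Section~\ref{sec:wave}, and the eigenvector map in Section~\ref{sec:ihara} are adapted from~\cite{MOP19a}, which in turn models that map on~\cite{AFH15}. The SDP solution is the Gaussian wave of~\cite{MS16,DMOSS19,MOP19a}. Tangle-freeness comes from~\cite{Fri08,Bor20}, and decoupling by a random subset is a classical device~\cite{BT87}. Iterating the Khintchine inequality for polynomial random matrices goes back to Haagerup and Pisier~\cite{HP93}; see~\cite{TW24,BLNvH25} for recent accounts. That iteration lowers the degree by one at each step, so it loses a factor $(\log N)^{k/2}$ at degree $k$, which is too much here. Our contribution is to apply the inequality to the \emph{middle} step of a walk, so that each application halves the degree.

\section{Preliminaries}\label{sec:prelims}

Constants in $O(\cdot)$ may depend on $r$ and $c$. We write $\|\cdot\|$ for the operator or Euclidean norm, $\rho(\cdot)$ for the spectral radius, and $|Z|$ for the entrywise absolute value of a matrix $Z$.

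\subsection{Two-eigenvalue atoms and random instances}\label{sec:model}

An \emph{atom} is a simple graph on $[r]$ with edge weights $\pm1$ whose adjacency matrix $W$ has exactly two distinct eigenvalues $\lambda_1>\lambda_2$. Since $\tr W=0$, we have $\lambda_1>0>\lambda_2$. Also $W^2=sW+dI$, and the diagonal of this identity shows that the atom is $d$-regular.

A \emph{constraint graph} $\calH$ is a simple bipartite graph with $N$ \emph{variables} of degree $c$ on one side and \emph{constraints} of degree $r$ on the other. We write $v\in f$ when variable $v$ is adjacent to constraint~$f$. Distances and cycles always refer to~$\calH$.

\begin{definition}[Random instance]\label{def:model}
Fix atoms $W_1,\dots,W_c$ with the same eigenvalues $\lambda_1,\lambda_2$. Let $\calH$ be a random $n$-lift of $K_{r,c}$. That is, take $r$ groups of $n$ variables and $c$ groups of $n$ constraints, and join each variable group to each constraint group by an independent uniform perfect matching. Thus $N=rn$.

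Each constraint $f$ in group $j$ places a copy of $W_j$ on its variables, with vertex $i$ on the variable from group $i$. The weight of each edge $\{i,i'\}$ is then multiplied by $\xi^f_i\xi^f_{i'}$. The sign vectors $\xi^f\in\{\pm1\}^r$ are independent of each other and of $\calH$, and each edge multiplier $\xi^f_i\xi^f_{i'}$ has mean zero.\footnote{This is the $1$-wise uniformity of edge signs that is described and used in~\cite{MOP19a}. The formal definition there asks only that each $\xi^f_i$ be unbiased. Read literally, that permits $\xi^f_1=\dots=\xi^f_r$, in which case nothing is negated and the theorem fails.} Let $A_f$ be the $N\times N$ adjacency matrix of the resulting copy, and let $A=\sum_fA_f$.
\end{definition}

Let $I_f$ be the coordinate projection onto the variables of $f$. Negation conjugates an atom by a diagonal sign matrix, so
\begin{equation}\label{eq:quadratic}
 A_f^2=sA_f+dI_f .
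\end{equation}
All that we use about the negations is~\eqref{eq:quadratic} and the fact that, given $\calH$, the $A_f$ are independent with mean zero. So the proof also covers negating whole constraints at random when $\lambda_1=-\lambda_2$.

The instance has $cdN/2$ edges. Its \emph{SDP value} and \emph{eigenvalue bound} are therefore
\[
 \SDP=\frac1{cdN}\max\{\la A,M\ra: M\succeq0,\ M[v,v]=1\text{ for all }v\},\qquad \EIG=\frac{\lambda_{\max}(A)}{cd}.
\]
Every feasible $M$ has trace $N$, so $\SDP\le\EIG$.

Finally, put $\theta=\max\{\sqrt q,-\lambda_2\}$. Then $\theta=\sqrt q$ exactly when $(c-1)\lambda_1\ge|\lambda_2|$, and in both cases
\begin{equation}\label{eq:theta}
 \Lambda_+=s+\theta+q/\theta .
\end{equation}

\subsection{The nomadic walk operator}

\begin{definition}
A \emph{state} is a pair $(f,v)$ with $v\in f$; think of standing at $v$ after arriving through $f$. The \emph{nomadic walk operator} is the $cN\times cN$ matrix
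\[
 B[(f,u),(g,v)]=\begin{cases}A_g[u,v]&\text{if }g\ne f,\\0&\text{if }g=f.\end{cases}
\]
A \emph{nomadic walk} of length $\ell$ is a sequence of states $(f_0,v_0),\dots,(f_\ell,v_\ell)$ along which the entries of $B$ are nonzero. It \emph{uses} the constraints $f_1,\dots,f_\ell$, and its weight is $\prod_{i=1}^\ell A_{f_i}[v_{i-1},v_i]$.
\end{definition}

The entries of $B^\ell$ are total weights of nomadic walks. For any such walk, $v_0f_1v_1\cdots f_\ell v_\ell$ is a nonbacktracking walk in $\calH$. Every row and every column of $B$ has exactly $q=(c-1)d$ nonzero entries, each equal to $\pm1$.

\subsection{Cycles in random lifts}

The \emph{$R$-ball} of a variable is the subgraph induced by the vertices within distance $R$ of it. We say that $\calH$ is \emph{$R$-tangle-free} if the $R$-ball of every variable has at most one cycle.

\begin{lemma}\label{lem:lift}
Let $R=o(\log n)$. With probability $1-o(1)$, a random $n$-lift is $R$-tangle-free, and the $R$-balls of all but $o(n)$ variables are trees.
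\end{lemma}

\begin{proof}
Fix a variable $v$. Reveal, in breadth-first order, the edges at all vertices within distance $R$ of $v$. At most $h=\max\{r,c\}^{R+2}=n^{o(1)}$ edges are revealed. Given the past, the far end of the next edge is uniform among at least $n-h$ vertices, and at most $h$ vertices have been seen. So the edge closes a cycle with probability at most $h/(n-h)$. Hence the ball has a cycle with probability at most $h^2/(n-h)=n^{-1+o(1)}$, and more than one with probability at most $(h^2/(n-h))^2=n^{-2+o(1)}$. Markov's inequality and a union bound finish the proof.
\end{proof}

\subsection{Matrix norms}

We use two elementary facts. First, if $|Z|\le Z'$ entrywise then $\|Z\|\le\|Z'\|$. Second, by \emph{Schur's bound}, $\|Z\|^2$ is at most the largest row sum of $|Z|$ times the largest column sum of $|Z|$. In particular, $\|B\|\le q$.

We also need the matrix Khintchine inequality of Lust-Piquard and Pisier~\cite{LP91}. The proof below is the standard one; see~\cite{vH17}.

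\begin{theorem}[Matrix Khintchine]\label{thm:nck}
Let $Z_1,\dots,Z_t$ be independent mean-zero real $D\times D$ random matrices. Suppose that $\|\sum_iZ_iZ_i^\top\|\le\tau^2$ and $\|\sum_iZ_i^\top Z_i\|\le\tau^2$ always hold. Then $\E\|\sum_iZ_i\|=O(\tau\sqrt{\log 2D})$.
\end{theorem}

\begin{proof}
Let $H_i=\left(\begin{smallmatrix}0&Z_i\\Z_i^\top&0\end{smallmatrix}\right)$, so that $\|\sum H_i\|=\|\sum Z_i\|$ and $\|\sum H_i^2\|\le\tau^2$. By symmetrization, $\E\|\sum H_i\|\le\sqrt{2\pi}\,\E\|G\|$, where $G=\sum g_iH_i$ and the $g_i$ are independent standard Gaussians. Condition on the $H_i$. Gaussian integration by parts gives
\[
 \E\tr G^{2p}=\sum_i\sum_{a+b=2p-2}\E\tr(H_iG^aH_iG^b).
\]
In an eigenbasis of $G$, with eigenvalues $\gamma_u$, the weighted AM--GM inequality and the symmetry of $H_i$ give
\[
 \tr(H_iG^aH_iG^b)=\sum_{u,v}H_i[u,v]^2\gamma_v^a\gamma_u^b\le\sum_{u,v}H_i[u,v]^2\gamma_u^{2p-2}=\tr(H_i^2G^{2p-2}).
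\]
So $\E\tr G^{2p}\le2p\tau^2\E\tr G^{2p-2}$, and by iteration $\E\|G\|^{2p}\le2D(2p\tau^2)^p$. Take $p=\lceil\log2D\rceil$.
\end{proof}

\section{From the nomadic spectrum to the adjacency spectrum}\label{sec:ihara}

Only one direction of the Ihara--Bass correspondence is needed, and it is witnessed by an explicit eigenvector.

\begin{lemma}\label{lem:ihara}
For every instance, $\lambda_{\max}(A)\le\Lambda_++\max\{0,\rho(B)-\sqrt q\}$.
\end{lemma}

\begin{proof}
Suppose $Ax=\nu x$ with $x\ne0$ and $\nu>\Lambda_+$. The function $\mu\mapsto s+\mu+q/\mu$ is increasing, unbounded, and $1$-Lipschitz on $[\sqrt q,\infty)$. By~\eqref{eq:theta}, we can write $\nu=s+\mu+q/\mu$ with $\mu>\theta$, and then $\nu-\Lambda_+\le\mu-\theta\le\mu-\sqrt q$. It remains to show that $\mu$ is an eigenvalue of $B$. Define
\[
 y(f,u)=\bigl((\mu+s)x-A_fx\bigr)_u .
\]
Since $\mu>-\lambda_2$, we have $\mu+s>\lambda_1$. Thus $(\mu+s)I_f-A_f$ is invertible on the variables of each $f$, and so $y\ne0$. By~\eqref{eq:quadratic}, $A_g((\mu+s)x-A_gx)=\mu A_gx-dI_gx$. Therefore
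\[
 (By)(f,u)=\sum_{g\ni u,\ g\ne f}\bigl(\mu(A_gx)_u-dx_u\bigr)=(\mu\nu-q)x_u-\mu(A_fx)_u=\mu\,y(f,u).\qedhere
\]
\end{proof}

\section{An SDP solution for locally tree-like instances}\label{sec:wave}

\begin{theorem}\label{thm:wave}
For every $\eps>0$ there is an $L$, depending only on $\eps,c,\lambda_1,\lambda_2$, with the following property. If all but $b$ variables of an instance have a $(2L+2)$-ball that is a tree, then some $M\succeq0$ with unit diagonal satisfies $\la A,M\ra\ge(\Lambda_+-\eps)N-O_L(b)$.
\end{theorem}

\begin{proof}
Let $P_0=I$, and let $P_k=\sum A_{f_1}\cdots A_{f_k}$, summed over sequences in which consecutive constraints differ. Reversing the sequences shows that $P_k$ is symmetric. We have $AP_0=P_1$, and for $k\ge1$,
\begin{equation}\label{eq:recurrence}
 AP_k=P_{k+1}+sP_k+q_kP_{k-1},\qquad\text{where $q_1=cd$ and $q_k=q$ for $k\ge2$.}
\end{equation}
Indeed, the terms of $AP_k$ whose first two constraints differ make up $P_{k+1}$. In the other terms, substitute~\eqref{eq:quadratic} and use $\sum_fI_f=cI$ and $\sum_{f\ne g}I_fA_g=(c-1)A_g$.

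Let $Y=\sum_{k=0}^L\theta^{-k}P_k$, and let $y_v=Ye_v$ be its columns. Call $v$ \emph{good} if its $(2L+2)$-ball is a tree. Fix a good $v$, and put $w_k=P_ke_v$. For $1\le k\le L+1$, the vector $w_k$ is a signed sum over $cdq^{k-1}$ nonbacktracking walks from $v$, which end at distinct variables at distance $2k$. Hence $w_0,\dots,w_{L+1}$ are orthogonal, and $\|w_k\|^2=\frac{c}{c-1}q^k$ for $k\ge1$.

For $0\le k\le j\le L$, it follows from~\eqref{eq:recurrence} that $\la w_j,Aw_k\ra$ equals $\|w_j\|^2$ if $j=k+1$, equals $s\|w_j\|^2$ if $j=k\ge1$, and vanishes otherwise. Since $A$ is symmetric, we get
\[
 \|y_v\|^2=1+\sigma,\qquad\la y_v,Ay_v\ra=(s+2\theta)\sigma,\qquad\text{where }\sigma=\frac c{c-1}\sum_{k=1}^L\Bigl(\frac q{\theta^2}\Bigr)^k .
\]
As $L\to\infty$, the ratio $(s+2\theta)\sigma/(1+\sigma)$ tends to $\Lambda_+$. If $\theta=\sqrt q$, this is because $\sigma\to\infty$. Otherwise $\theta=-\lambda_2$ and $q/\theta^2=(c-1)\lambda_1/\theta<1$, so $\sigma/(1+\sigma)\to c\lambda_1/(\theta+\lambda_1)$, while $s+2\theta=\theta+\lambda_1$. Fix $L$ so that the ratio is at least $\Lambda_+-\eps$.

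Give each good $v$ the unit vector $y_v/\sqrt{1+\sigma}$, give each other $v$ the vector $e_v$, and let $M$ be the Gram matrix. Then $M$ agrees with $Y^2/(1+\sigma)$ outside $b$ rows and columns. The entries of both matrices are $O_L(1)$, and the rows of $|A|$ sum to at most $cd$. So
\[
 \la A,M\ra=\frac{\tr(YAY)}{1+\sigma}\pm O_L(b)=\sum_v\frac{\la y_v,Ay_v\ra}{1+\sigma}\pm O_L(b)\ge(\Lambda_+-\eps)N-O_L(b).\qedhere
\]
\end{proof}

\section{Friedman/Bordenave by doubling}\label{sec:doubling}

In this section the constraint graph is fixed, and expectations are over the negations.

\begin{theorem}\label{thm:power}
Let $k=2^m-1$ with $m\ge1$, and let $\calH$ be $4k$-tangle-free. Then
\[
 \E\|B^k\|\le(K^m+5rk^2)\,q^{k/2},\qquad\text{where }K=O(k\sqrt{\log N}).
\]
\end{theorem}

Let $\Pi_f$ be the coordinate projection onto the $r$ states $(f,\cdot)$. For a set $T$ of constraints, put $\Pi_T=\sum_{f\in T}\Pi_f$ and $B_T=B\Pi_T$. Then $B_T^\ell$ sums over the nomadic walks that use only constraints from $T$. Note that $B\Pi_f$ is a linear function of $A_f$ alone, so the matrices $B\Pi_f$ are independent with mean zero.

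\subsection{Doubling the length}

Call a cycle \emph{short} if its length is at most $4k$. Call $T$ \emph{clean} if no short cycle has all of its constraints in $T$. Subsets of clean sets are clean.

\begin{fact}\label{fact:clean}
Let $T$ be clean, and consider nomadic walks of a given length $\ell\le k$ that use only constraints from $T$. No such walk uses a constraint twice, and no two such walks have the same first state and the same last state.
\end{fact}

\begin{proof}
Otherwise the corresponding one or two nonbacktracking walks in $\calH$ would contain a cycle. Each has length at most $2k$, so the cycle would be short, with all its constraints in $T$.
\end{proof}

The next lemma is the heart of the proof. Define
\[
 \beta(\ell)=\max_{T\text{ clean}}\E\|B_T^\ell\| .
\]

\begin{lemma}[Doubling]\label{lem:doubling}
If $2\ell+1\le k$, then $\beta(2\ell+1)\le Kq^{(\ell+1)/2}\beta(\ell)$, where $K=O(k\sqrt{\log N})$.
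\end{lemma}

\begin{proof}
Fix a clean $T$. Let $U\subseteq T$ contain each constraint independently with probability $p=1/(2\ell+1)$, and put $X=B_{T\setminus U}^\ell$. A walk counted in $B_T^{2\ell+1}$ is counted in $XB_UX$ exactly when its middle constraint is in $U$ and its other $2\ell$ constraints are not. These constraints are distinct by Fact~\ref{fact:clean}, so
\[
 \E_U[XB_UX]=p(1-p)^{2\ell}B_T^{2\ell+1}.
\]
Since $(1-p)^{2\ell}\ge1/e$, Jensen's inequality gives
\begin{equation}\label{eq:decouple}
 \|B_T^{2\ell+1}\|\le ek\,\E_U\|XB_UX\| .
\end{equation}

Now fix $U$ and the negations outside $U$. This fixes $X$, and $XB_UX=\sum_{f\in U}Z_f$ is a sum of the independent mean-zero matrices
\[
 Z_f=(XB\Pi_f)(\Pi_fX).
\]
By Fact~\ref{fact:clean}, both factors have entries in $\{0,\pm1\}$. The first has at most $r$ nonzero columns, each with at most $q^{\ell+1}$ nonzero entries. The second has at most $r$ nonzero rows, each with at most $q^\ell$ nonzero entries. Bounding operator norms by Frobenius norms, we get $\|XB\Pi_f\|^2\le rq^{\ell+1}$ and $\|\Pi_fX\|^2\le rq^\ell$. Hence
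\[
 \sum_{f\in U}Z_fZ_f^\top\preceq rq^\ell\,XB\Pi_UB^\top X^\top,
 \qquad
 \sum_{f\in U}Z_f^\top Z_f\preceq rq^{\ell+1}\,X^\top\Pi_UX .
\]
Since $\|B\|\le q$, both sums have norm at most $rq^{\ell+2}\|X\|^2$. By Theorem~\ref{thm:nck}, the conditional expectation of $\|XB_UX\|$ is at most $O(\sqrt{\log N})\,q^{(\ell+1)/2}\|X\|$.

Finally, average over the negations outside $U$. For every $U$ the set $T\setminus U$ is clean, so $\E\|X\|\le\beta(\ell)$. Averaging over $U$ and applying~\eqref{eq:decouple} proves the lemma.
\end{proof}

The lemma says that $q^{-\ell/2}\beta(\ell)$ grows by a factor of at most $K$ when $\ell$ is replaced by $2\ell+1$. Starting from $\beta(0)=1$, we reach $k$ in $m$ steps, and so
\begin{equation}\label{eq:clean-bound}
 \beta(k)\le K^mq^{k/2}.
\end{equation}

\subsection{Putting the short cycles back}

Choose one constraint from each short cycle. Let $S$ be the set of chosen constraints, and let $T$ be its complement, which is clean. Theorem~\ref{thm:power} follows from~\eqref{eq:clean-bound} and the next lemma.

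\begin{lemma}\label{lem:cycles}
If $\calH$ is $4k$-tangle-free, then $\|B^k-B_T^k\|\le5rk^2q^{k/2}$ for every choice of negations.
\end{lemma}

\begin{proof}
The difference sums over walks that use a constraint from $S$ at some step $i$. So, entrywise,
\begin{equation}\label{eq:split}
 |B^k-B_T^k|\le\sum_{i=1}^k\bigl(|B|^i\Pi_S\bigr)\bigl(\Pi_S|B|^{k-i}\bigr).
\end{equation}
The columns of $|B|^i\Pi_S$ sum to at most $q^i$, and the rows of $\Pi_S|B|^{k-i}$ sum to at most $q^{k-i}$. We claim that the rows of the former and the columns of the latter sum to at most $5rk$. Schur's bound then shows that each term of~\eqref{eq:split} has norm at most $5rk\,q^{k/2}$, as required.

Each sum in the claim counts nomadic walks of a fixed length, with one end at a given state $(f,v)$ and the other end at a state whose constraint is in $S$. These walks stay within distance $2k$ of $v$. A constraint of $S$ within this distance was chosen from a short cycle lying in the $4k$-ball of $v$. That ball has at most one cycle, so there is at most one such constraint, and there are at most $r$ choices for the other end state.

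With both ends fixed, we are counting nonbacktracking walks of length at most $2k$ between two given vertices of the ball. If the ball is a tree, there is at most one. Otherwise fix an oriented edge of its cycle. The walk is determined by its net number of crossings of this edge, because the universal cover of the ball is a tree made of copies of a spanning tree indexed by that number. This leaves at most $4k+1\le5k$ walks, which proves the claim.
\end{proof}

\section{The SDP value of a random instance}\label{sec:wrapup}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=2^m-1$ be the least number of this form with $k\ge\sqrt{\log n}$. By Lemma~\ref{lem:lift}, with probability $1-o(1)$ the graph $\calH$ is $4k$-tangle-free and all but $o(n)$ of its $4k$-balls are trees. Fix such an~$\calH$.

Since $k\to\infty$, Theorem~\ref{thm:wave} gives $\frac1N\max_M\la A,M\ra\ge\Lambda_+-\eps$ for all large $n$. Also $\frac1N\max_M\la A,M\ra\le\lambda_{\max}(A)$ always holds. For the remaining inequality, note that $m=O(\log\log n)$ and $K=O(\log n)$. Since $\rho(B)^k\le\|B^k\|$, Theorem~\ref{thm:power} and Markov's inequality give
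\[
 \Pr\bigl[\rho(B)\ge\sqrt q+\eps\bigr]\le\frac{K^m+5rk^2}{(1+\eps/\sqrt q)^k}
 \le\frac{\exp\bigl(O((\log\log n)^2)\bigr)}{(1+\eps/\sqrt q)^{\sqrt{\log n}}}=o(1).
\]
By Lemma~\ref{lem:ihara}, $\lambda_{\max}(A)\le\Lambda_++\eps$ with probability $1-o(1)$.

The statements about minima follow by applying this to the atoms $-W_1,\dots,-W_c$, whose eigenvalues are $-\lambda_2>-\lambda_1$. Dividing by $cd$ gives~\eqref{eq:value}.
\end{proof}

\begin{remark}
The eigenvalue upper bound holds for any fixed constraint graphs that are $R$-tangle-free with $R/\log\log N\to\infty$. Choose $k=2^m-1\le\min\{R/4,\log N\}$ with $k/\log\log N\to\infty$. For a fixed $j$, apply Lemma~\ref{lem:doubling} only $j$ times, starting from the trivial bound $\beta(\ell)\le q^\ell$ at $\ell=2^{m-j}-1$. This gives $\beta(k)\le K^jq^{(k+\ell)/2}$, where $K^j=e^{o(k)}$ and $\ell\le k/2^j$. As $j$ is arbitrary, Lemma~\ref{lem:cycles} and Markov's inequality give $\rho(B)\le\sqrt q+o(1)$ with high probability. For $r=2$, it follows that a random signing of a $c$-regular graph that is tangle-free at such a radius has spectral radius at most $2\sqrt{c-1}+o(1)$. The corresponding theorem of~\cite{MOP19b} assumes $R\gg(\log\log N)^2$.
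\end{remark}

\end{document}
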